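\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\bV}{\mathbf V}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

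\begin{document}
\title{Mirror symmetry with branes beyond the semi-classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hitchin proposed that the mirror of the brane of $\U(m,m)$ Higgs bundles consists of the even exterior powers of the Dirac bundle on the $\Sp_{2m}$ Higgs moduli space, with their hyperholomorphic connections. We prove for every $m$ that, as the Higgs field grows, the metric and connection of this bundle converge exponentially to those of the fibrewise Fourier--Mukai transform of the brane. For $m=1$ we determine all corrections to this limit. The metric is given exactly by an integral equation of Gaiotto--Moore--Neitzke type, with an explicit jump in each direction that contains a saddle connection. The first correction is a Bessel function, and it shows that our rate of convergence is optimal for $m=1$.
\end{abstract}

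\section{Introduction}

In his contribution to the 2013 Arbeitstagung, Hitchin \cite[\S 7]{Hi3} proposed a mirror for the brane of $\U(m,m)$ Higgs bundles. Hausel, Mellit and Pei \cite{HMP} tested the case $m=1$ with equivariant Verlinde formulae. Here we study the part of the proposal which such formulae cannot see, namely the metric and the connection on the mirror.

Let $C$ be a compact Riemann surface of genus $g>1$, and let $\M(G)$ be the hyperk\"ahler moduli space of $G$-Higgs bundles on it \cite{Hi1}. According to Kapustin and Witten \cite{KW}, the mirror of a holomorphic Lagrangian in $\M(G)$ (a BAA brane) is a BBB brane in the moduli space for the Langlands dual group. In the simplest case this is a vector bundle on a hyperk\"ahler submanifold, with a connection whose curvature has type $(1,1)$ in every complex structure. In the semi-classical limit the duality should become the Fourier--Mukai transform along the Hitchin fibres.

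For the $\U(m,m)$ Higgs bundles in $\M(\GL_{2m})$, Hitchin's candidate is the sum of the even exterior powers of the Dirac bundle $\bV$ on $\M(\Sp_{2m})$. The fibre of $\bV$ at $(E,\Phi)$ is the space of harmonic $E$-valued $1$-forms, and the $L^2$ metric gives it a hyperholomorphic connection. Hitchin identified the exterior powers, as holomorphic bundles on a generic Hitchin fibre, with the Fourier--Mukai transform of the brane. The indices in \cite{HMP} take the singular fibres into account, but they too depend only on the holomorphic bundle in one complex structure. This leaves open whether the hyperholomorphic connection, which is what makes $\Lambda^k\bV$ a BBB brane, is the one that the Lagrangian predicts.

The prediction is easy to state. Suppose that $(E,\Phi)$ is stable as a Higgs vector bundle and that $\det\Phi$ has simple zeros. Let $Z$ be the set of these $4m(g-1)$ zeros. The bundle $\bV$ has a holomorphic quadratic form $Q$ and a holomorphic $Q$-orthonormal local frame $(e_p)_{p\in Z}$, canonical up to signs. The wedge products of the $e_p$ correspond to the components in which the Lagrangian meets a smooth Hitchin fibre. The Fourier--Mukai transform carries the flat unitary structure in which these wedge products are orthonormal and parallel (see Section~\ref{mirror}). So we have to compare the matrices
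$$H_{pp'}=\langle e_{p'},e_p\rangle_{L^2},\qquad A_{pp'}=Q(\nabla e_p,e_{p'})$$
at the point $(E,t\Phi)$ with $1$ and $0$, as $t\to\infty$.

Let $\lambda_i$ be the eigenvalues of $\Phi$. Write $d$ for the distance on $C$ given by the conformal metric $\min_i|\lambda_i|$, and put $d_0=\min_{p\ne p'}d(p,p')$. Our first result is the following.

\begin{theorem}\label{th:limit}
Let $m\geq1$ and $\ep>0$. For distinct $p,p'\in Z$ and for tangent vectors $X$ at $(E,t\Phi)$ of unit length in the hyperk\"ahler metric,
$$|H_{pp'}|+|A_{pp'}(X)|=O\big(e^{-(2d(p,p')-\ep)t}\big),\qquad H_{pp}=1+O\big(e^{-(4d_0-\ep)t}\big),\qquad A_{pp}=0 .$$
The estimates are locally uniform in $(E,\Phi)$. The spectral curve may be singular.
\end{theorem}

Our main result goes past the limit in the case $m=1$ of \cite{HMP}. Now $q=-\det\Phi$ is a quadratic differential, and $|q|$ is a flat metric with cone points at $Z$. A \emph{saddle connection} is a straight segment that joins two zeros, possibly equal, and has no zero in its interior. It has \emph{direction} $\alpha\in\R$ if $e^{-i\alpha}\sqrt q$ is real along it. The solution of Hitchin's equations for $(E,t\Phi)$ gives the flat connections
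\begin{equation}\label{flat}
\nabla_\zeta=D+t\zeta^{-1}\Phi+t\zeta\Phi^\dagger,\qquad \zeta\in\C^\times .
\end{equation}
To an oriented saddle connection $a$ we attach a Wronskian $x_a(\zeta)$ of two flat sections of $\nabla_\zeta$, which is a square root of a cross-ratio. From the $x_a$ in direction $\alpha$ we build a matrix $S_\alpha(\zeta)$, indexed by $Z$, by the universal formula \eqref{jumpdef}. If there is just one saddle connection in that direction and it joins distinct zeros $p,p'$, then $S_\alpha$ is the rotation
\begin{equation}\label{rotation}
\frac1{\sqrt{1+x_a^2}}\begin{pmatrix}1&x_a\\-x_a&1\end{pmatrix}
\end{equation}
of the $(p,p')$-plane. If there is none, then $S_\alpha=1$.

\begin{theorem}\label{th:main}
Let $m=1$, let $q$ have simple zeros and let $t$ be sufficiently large. The equation
\begin{equation}\label{inteq}
Y^\vt(\zeta)=1+\sum_{\vt-2\pi\le\alpha<\vt}\frac1{2\pi i}\int_{e^{i\alpha}\R_+}\big(S_\alpha(\zeta')-1\big)\,Y^\alpha(\zeta')\,\frac{\zeta}{\zeta'-\zeta}\,\frac{d\zeta'}{\zeta'}
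\end{equation}
has a unique uniformly bounded, $2\pi$-periodic solution $(Y^\vt)_{\vt\in\R}$ with $Y^\vt$ holomorphic in the sector $|\arg\zeta-\vt|<\pi/4$. Iteration converges to it geometrically. For a suitable choice of the signs of the $e_p$, the $L^2$ metric of the Dirac bundle at $(E,t\Phi)$ is
$$H=\lim_{\zeta\to\infty}Y^\vt(\zeta).$$
\end{theorem}

The integrals are understood by analytic continuation in $\zeta$, as explained in Section~\ref{equation}. We need no genericity assumption on the saddle connections, so parallel ones and cylinders are allowed. The first iteration gives the leading correction. Let $\ell$ be the length of the shortest saddle connection.

\begin{corollary}\label{cor:bessel}
For $m=1$ there is an $\ep>0$ such that
$$H_{pp'}=\delta_{pp'}+\frac{2i}{\pi}\,K_0(2t\ell)\sum_a\cos\theta_a+O\big(e^{-(2\ell+\ep)t}\big).$$
The sum is over the saddle connections of length $\ell$ oriented from $p$ to $p'$, and $K_0$ is the modified Bessel function. The angle $\theta_a$ is defined in \eqref{xdef} and does not depend on $t$.
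\end{corollary}

Gaiotto, Moore and Neitzke \cite[\S 5]{GMN2} argued on physical grounds that hyperholomorphic bundles of vacua over Hitchin systems are obtained from semi-flat ones by integral equations of this kind. Their proposal extends the work of Cecotti--Vafa \cite{CV} and Dubrovin \cite{Du} on $tt^*$ geometry. Theorem~\ref{th:main} proves such a description for the Dirac bundle on a closed surface, where the rays of integration are dense.

The closest mathematical work on this bundle that we know is Blaavand's thesis \cite{Bl}, which studies the concentration of harmonic forms when a large scalar $1$-form is added to $\Phi$. For the hyperk\"ahler metric itself, the semi-flat limit was established in \cite{MSWW2,DN,Fr}.

Several ideas in our proofs come from elsewhere. Theorem~\ref{th:limit} is an Agmon estimate, in the spirit of Witten \cite{Wi} and Helffer--Sj\"ostrand \cite{HS}. The use of small flat sections follows \cite{GMN1}. On closed surfaces they are the stable lines used for abelianization by Fenyes \cite{Fe} (see also \cite{BA}). The rotation \eqref{rotation} is the odd part of the super Ptolemy transformation of Penner and Zeitlin \cite{PZ}. Our only input on the asymptotics of Hitchin's equations is the decoupling proved in \cite{MSWW1,Mo,MS}, which we use only away from the branch points.

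Section~\ref{background} introduces the frame $e_p$, and Section~\ref{general} proves Theorem~\ref{th:limit}. In Section~\ref{periods} we define $Y^\vt$ as a matrix of periods of harmonic forms. We find its dependence on $\vt$ in Section~\ref{jumps} and its limits at $\zeta=0,\infty$ in Section~\ref{limits}. Theorem~\ref{th:main} and Corollary~\ref{cor:bessel} are deduced in Section~\ref{equation}. Section~\ref{mirror} returns to the branes.

\section{Background}\label{background}

Let $(E,\Phi)$ be a stable Higgs bundle of rank $2m$, with a holomorphic symplectic form $\omega$ for which $\Phi$ is skew. Let $h$ be the harmonic metric compatible with $\omega$, and $D=\partial+\db$ its Chern connection. Put $D''=\db+\Phi$ and $D'=\partial+\Phi^\dagger$. Hitchin's equations say that $D'D''+D''D'=0$. The fibre of the Dirac bundle is
$$\bV=\{\psi\in\Omega^1(C;E):\ D''\psi=D'\psi=0\}.$$
By Hodge theory it is orthogonal to the image of $D''$, and it is isomorphic to the first cohomology of $D''$. The other cohomology groups vanish by stability, so $\dim\bV=4m(g-1)$ (see \cite{Ha}).

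The connection on $\bV$ is defined as follows. Represent a tangent vector $X$ by a family of solutions on a fixed bundle $(E,h,\omega)$, with velocity orthogonal to the gauge orbit. Then $|X|$ is a constant multiple of the $L^2$ norm of the derivative of $D''$, and $\nabla_X\psi$ is the orthogonal projection to $\bV$ of the derivative $\dot\psi$. This connection is hyperholomorphic \cite{Hi2,Bl}. The automorphism $-1$ acts non-trivially on $\bV$, so $\bV$ exists only locally on the moduli space. Its even exterior powers exist on the whole stable locus.

We write $\psi=\psi'+\psi''$ for the decomposition into types $(1,0)$ and $(0,1)$. The symmetric form
$$Q(\psi,\varphi)=\int_C\omega(\psi\wedge\varphi)$$
satisfies $Q(D''f,\varphi)=-\int_C\omega(f,D''\varphi)$, so it descends to $D''$-cohomology. Define an antilinear map $J$ by $h(u,v)=\omega(u,Jv)$, and let it act on forms by conjugation. It commutes with $D$, and
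$$J^2=-1,\qquad J\Phi J^{-1}=-\Phi^\dagger,\qquad \omega(Ju,Jv)=\overline{\omega(u,v)}.$$
It follows that $\tau\psi:=iJ\psi'-iJ\psi''$ is an antilinear involution of $\bV$, and that
\begin{equation}\label{real}
\langle\psi,\varphi\rangle=Q(\psi,\tau\varphi),\qquad Q(\tau\psi,\tau\varphi)=\overline{Q(\psi,\varphi)} .
\end{equation}
In particular $Q$ is non-degenerate.

From now on $\det\Phi$ has simple zeros. Let $v$ be a holomorphic $E$-valued $1$-form near $p\in Z$, and let $\chi$ be a cut-off function with small support which equals $1$ near $p$. The form $\chi v+\db\chi\cdot\Phi^{-1}v$ is $D''$-closed. Denote its class by $[v]$. By Stokes' theorem
\begin{equation}\label{residue}
Q([v],[v])=\int_C\db(\chi^2)\wedge\omega(\Phi^{-1}v,v)=-2\pi i\Res_p\omega(\Phi^{-1}v,v).
\end{equation}
The map $\psi\mapsto(\psi'(p))_{p\in Z}$ from the cohomology of $D''$ to $\bigoplus_p\operatorname{coker}\Phi_p$ is onto, because of these classes. By a dimension count it is an isomorphism. Hence $\bV=\bigoplus_p\bV_p$, where $\bV_p$ is the line of classes $[v]$ at $p$. These lines are $Q$-orthogonal, since they have representatives with disjoint supports.

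Choose $e_p\in\bV_p$ with $Q(e_p,e_p)=1$. By \eqref{real} we have $\tau e_p=\sum_{p'}H_{pp'}e_{p'}$, and so
\begin{equation}\label{orth}
\sum_{p'}H_{pp'}^2=1 .
\end{equation}

\begin{lemma}\label{primitive}
The section $f_p=\Phi^{-1}e_p'$ extends smoothly to $C\setminus\{p\}$. There $e_p=D''f_p$, and $|f_p|^2$ is subharmonic.
\end{lemma}

\begin{proof}
Write $e_p=\psi_0+D''f$, with $\psi_0$ supported in an arbitrarily small disc around $p$. Outside the disc $e_p'=\Phi f$, so $f=f_p$ there. We have $D'D''f_p=0$, hence also $D''D'f_p=0$. With $\Phi=\phi\,dz$ these equations read $D_zD_{\bar z}f_p=\phi^\dagger\phi f_p$ and $D_{\bar z}D_zf_p=\phi\phi^\dagger f_p$. Therefore
\[\partial_z\partial_{\bar z}|f_p|^2=|D_zf_p|^2+|D_{\bar z}f_p|^2+|\phi f_p|^2+|\phi^\dagger f_p|^2\ge0 .\qedhere\]
\end{proof}

We apply these constructions to $(E,t\Phi)$, whose harmonic metric we call $h_t$. Let $\Delta\supset Z$ be the set where $\Phi$ has a repeated eigenvalue. It is finite, because a repeated factor of the characteristic polynomial would give $\det\Phi$ a multiple zero. We use two known results.

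\begin{itemize}
\item[(D1)] (Mochizuki \cite[\S 2]{Mo}.) On a compact subset of $C\setminus\Delta$, eigenvectors $u,v$ with different eigenvalues satisfy $|h_t(u,v)|\le Ne^{-ct}|u|\,|v|$. The constants $N,c>0$ can be chosen locally uniformly in the characteristic polynomial of $\Phi$.
\item[(D2)] (Mazzeo--Swoboda--Weiss--Witt \cite{MSWW1}; in this form Mochizuki--Szab\'o \cite{MS}.) Let $m=1$. On $C\setminus Z$ there is a metric $h_\infty$ of determinant one, for which the eigenlines of $\Phi$ are orthogonal and the Chern connection $D_\infty$ is flat. On each compact subset of $C\setminus Z$ we have $h_t-h_\infty=O(e^{-ct})$ in the $C^1$ norm, for some $c>0$.
\end{itemize}

\section{Computation for general $m$}\label{general}

Put $\rho=\min_i|\lambda_i|$ and fix a small $\ep>0$. Let $U$ be a union of disjoint discs $U_b$ around the points $b\in\Delta$, whose $d$-diameters add up to less than $\ep$. Let $d_U$ be the pseudo-distance for the metric which equals $\rho$ outside $U$ and $0$ on $U$. Then $d_U\ge d-\ep$. The Lipschitz function $u_p=(1-\ep)d_U(p,\cdot)$ vanishes on $U_p$, is locally constant on $U$, and satisfies
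\begin{equation}\label{weights}
|du_p|\le(1-\ep)\rho,\qquad u_p+u_{p'}\ge(1-\ep)\big(d(p,p')-\ep\big).
\end{equation}

\begin{proposition}\label{agmon}
For large $t$ we have $\|e^{2tu_p}e_p\|^2\le\frac2\ep\|e_p\|^2$.
\end{proposition}

\begin{proof}
Put $\chi=e^{4tu_p}-1$, which vanishes near $p$. By Lemma~\ref{primitive}, $\chi e_p=D''(\chi f_p)-\db\chi\cdot f_p$. Since $e_p$ is orthogonal to the image of $D''$,
$$\int_C\chi|e_p|^2=-\langle\db\chi\cdot f_p,e_p\rangle .$$
Locally write $e_p=\psi_1dz+\psi_2d\bar z$ and $\Phi=\phi\,dz$. Then $f_p=(t\phi)^{-1}\psi_1$ and $|\partial_{\bar z}\chi|=2t|du_p|e^{4tu_p}$. So the integrand on the right is at most
$$|du_p|\,|\phi^{-1}|\,e^{4tu_p}\big(|\psi_1|^2+|\psi_2|^2\big).$$
It vanishes on $U$. Outside $U$ the operator norm $|\phi^{-1}|$ is $(1+o(1))/\rho$, by (D1). Thus for large $t$
\[\int_C(e^{4tu_p}-1)|e_p|^2\le(1-\ep/2)\int_Ce^{4tu_p}|e_p|^2.\qedhere\]
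\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
By Proposition~\ref{agmon}, \eqref{weights} and the Cauchy--Schwarz inequality,
$$|H_{pp'}|\le\tfrac2\ep\, e^{-2t(1-\ep)(d(p,p')-\ep)}\sqrt{H_{pp}H_{p'p'}} .$$
Applying \eqref{orth} to the row with the largest diagonal entry shows that the diagonal entries stay bounded. A second application gives $H_{pp}=1+O(\max_{p'\ne p}|H_{pp'}|^2)$. (A symmetric pairing is used in the same way in \cite{MS}.) Since $\ep$ is arbitrary, the claims on $H$ follow.

For the connection we need a pointwise bound. On each compact subset of $C\setminus\{p\}$,
\begin{equation}\label{pointwise}
|f_p|=O\big(e^{-2tu_p+\ep t}\big).
\end{equation}
Indeed, around any point other than $p$ take a disc which avoids $p$, on which $u_p$ varies by less than $\ep/2$, and whose closure meets $\Delta$ at most in the centre. On an outer annulus of this disc $|f_p|=O(|e_p|)$ by (D1). By subharmonicity, the supremum of $|f_p|^2$ on a smaller disc is bounded by a constant times its integral over the annulus. Now \eqref{pointwise} follows from Proposition~\ref{agmon}.

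Represent $X$ as in Section~\ref{background}, and let the $1$-form $\xi$ be the derivative of $D''$, so that $\|\xi\|=O(1)$. Since $\tau$ preserves $\bV$, formula \eqref{real} gives $A_{pp'}(X)=Q(\dot e_p,e_{p'})$. This is antisymmetric because the frame is $Q$-orthonormal, so $A_{pp}=0$.

Let $p\ne p'$. Differentiating $D''e_p=0$ and $e_p=D''f_p$ gives
$$D''\dot e_p=-\xi\wedge e_p\ \text{ on }C,\qquad \dot e_p=\xi f_p+D''\dot f_p\ \text{ near }\overline{U_{p'}} .$$
Here $f_p$ varies smoothly in the family, because the section $f$ in the proof of Lemma~\ref{primitive} is obtained from $\psi_0$ by a Green's operator. Let $\chi$ be a smooth function which vanishes near $p'$ and equals $1$ outside $U_{p'}$. The form
$$\varphi=e_{p'}-D''(\chi f_{p'})=(1-\chi)e_{p'}-\db\chi\cdot f_{p'}$$
is $D''$-closed and supported in $\overline{U_{p'}}$, and $\|\varphi\|=O(e^{\ep t})$. Integrating by parts, we get
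$$Q(\dot e_p,e_{p'})=Q(\xi f_p,\varphi)+\int_C\omega(\chi f_{p'},\xi\wedge e_p).$$
By \eqref{pointwise}, \eqref{weights} and Proposition~\ref{agmon}, both terms are $O(e^{-2t(1-\ep)(d(p,p')-\ep)+2\ep t})$. All our choices can be made uniformly in a neighbourhood of $(E,\Phi)$.
\end{proof}

\section{Periods for $m=1$}\label{periods}

Until the end of Section~\ref{equation} we fix an $\SL_2$ Higgs bundle for which $q=-\det\Phi$ has simple zeros, and we take $t$ large. We write $\lambda$ for a branch of $\sqrt q$. The variable $\zeta$ lies in the universal cover of $\C^\times$, so $\arg\zeta$ and the fractional powers of $\zeta$ are defined. Put
$$W_\vt=\{\zeta:|\arg\zeta-\vt|<\pi/4\},\qquad \kappa=t(|\zeta|+|\zeta|^{-1}).$$

Fix $\vt\in\R$. Three trajectories of direction $\vt$ leave each zero, and we call them \emph{prongs}. For a prong $a$, let $a+1$ be the next one counterclockwise at the same zero. The \emph{corner} between them has angle $\pi$. A prong either runs forever without meeting a zero, or it is a saddle connection. In the second case we write $\ell_a$ for its length and $\bar a$ for the reversed prong. We call $\vt$ \emph{critical} if the second case occurs.

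The \emph{right ray} $r_a$ starts along $a$, and whenever it has traversed a saddle connection $b$ it continues along $\bar b+1$. The \emph{left ray} $r_a^+$ continues along $\bar b-1$ instead. These are the limits of rays whose directions tend to $\vt$ from below and from above. We regard them as passing each zero through the corresponding corner. Along a ray we take the branch of $\lambda$ for which $e^{-i\vt}\lambda$ is positive, and we put $w=\int\lambda$, starting from the initial zero.

On each prong choose a $D_\infty$-parallel unit section $v_a$ of the eigenline of $\lambda$. Continued into the corner between $a$ and $a+1$, the sections $v_a$ and $v_{a+1}$ lie in different eigenlines. So $\omega(v_a,v_{a+1})$ is a constant of modulus one. As there are three prongs, we can arrange that
$$\omega(v_a,v_{a+1})=1$$
in all three corners, and this determines the triple up to a common sign. We choose these signs continuously in $\vt\in\R$.

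Our estimates rest on the following standard cone lemma.

\begin{lemma}\label{cone}
Consider the system $\dot s_\pm=\mp\mu s_\pm+(Bs)_\pm$ for $s=(s_+,s_-)$ on an interval. Assume that $\re\mu>0$ and that the entries of $B$ have modulus at most $\ep\re\mu$, where $0<\ep\le1/10$. If a non-zero solution satisfies $|s_-|\le\ep|s_+|$ at some point, then it does so at all earlier points, and there
$$\Big|\frac{\dot s_+}{s_+}+\mu\Big|\le2\ep\re\mu .$$
On a half-line $[0,\infty)$ some non-zero solution satisfies these inequalities everywhere.
\end{lemma}

\begin{proof}
The ratio $n=s_-/s_+$ satisfies $\dot n=2\mu n+B_{21}+(B_{22}-B_{11})n-B_{12}n^2$. Where $|n|=\ep$, the derivative of $|n|$ is at least $(2\ep-\ep(1+\ep)^2)\re\mu>0$. This gives the first claim, and the bound on $\dot s_+/s_+$ follows from the system. For the last claim take a limit of normalized solutions with $s_-(L)=0$, as $L\to\infty$.
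\end{proof}

Put $\delta=\ell/10$. The closed discs of radius $\delta$ around the zeros are disjoint flat cones, and we refer to them as \emph{the discs}. Let $C'$ be the set of points at distance at least $\delta/10$ from $Z$.

Suppose a ray crosses a disc along a chord at distance less than $\delta/10$ from the centre. The chord lies in a corner, which is a Euclidean half-disc. Replace it by the two segments that join its endpoints to the point at distance $\delta/5$ from the centre on the bisector of the corner. We call this \emph{bending}. After leaving its initial disc, the bent ray stays in $C'$, and its direction stays within $\pi/12$ of $\vt$.

Along a bent ray, parametrized by arc length, write the equation $\nabla_\zeta s=0$ in a $D_\infty$-parallel unitary eigenframe. By (D2) it has the form of Lemma~\ref{cone}, with $\mu=t(\dot w/\zeta+\zeta\overline{\dot w})$. For $\zeta\in W_\vt$ we have
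\begin{equation}\label{Bbound}
\re\mu\ge\kappa/2,\qquad |B|=O\big(\eta(1+t|\zeta|)\big)=O(\eta\kappa),\qquad\text{where }\eta:=e^{-ct} .
\end{equation}
So some flat section decays exponentially along the ray. Since $\omega$ is constant on pairs of flat sections, any flat section which is bounded along the ray is a multiple of this one. We call such sections \emph{small}.

The line of small sections is holomorphic in $\zeta\in W_\vt$. Indeed, its ratio $s_-/s_+$ at a given point is the limit of the uniformly bounded holomorphic functions obtained from the conditions $s_-(L)=0$.

\begin{proposition}\label{wkb}
Let $\zeta\in W_\vt$ and $p\in Z$. Near $p$ there are three $\nabla_\zeta$-flat sections $s_a=s_a^\vt$, small along the right rays $r_a$, with
\begin{equation}\label{norm}
\omega(s_a,s_{a+1})=1,\qquad \textstyle\sum_as_a=0 .
\end{equation}
They are unique up to a common sign. This sign can be chosen so that they are holomorphic in $\zeta$ and satisfy
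\begin{equation}\label{est}
s_a=\exp\big(-t(w/\zeta+\zeta\bar w)+O(\eta\kappa|w|)\big)\,\big(v_a+O(\eta)\big)
\end{equation}
at the points of $r_a$ outside the open discs. The constants do not depend on $t$, $\vt$ or $\zeta$. The same holds for the left rays, with sections $s_a^{\vt+}$.
\end{proposition}

Note that \eqref{est} does fix the sign, because $\eta\kappa$ is small when $|\zeta|=1$.

\begin{proof}
Consider the straight path that enters the disc at $p$ along the prong $a+1$ and continues as $r_a$. Bend it, passing $p$ through the corner between $a$ and $a+1$. By Lemma~\ref{cone} and \eqref{Bbound} there is a small section $\tilde s_a$, holomorphic in $\zeta$, which satisfies \eqref{est} along this whole bent path.

At the starting point $w=-\delta e^{i\vt}$. The same point has $w=\delta e^{i\vt}$ as a point of $r_{a+1}$. Evaluating there gives $\omega(\tilde s_a,\tilde s_{a+1})=e^{k_a}$, with $k_a=O(\eta\kappa)$ holomorphic in $\zeta$. Put $s_a=e^{-(k_{a-1}+k_a-k_{a+1})/2}\,\tilde s_a$. Then $\omega(s_a,s_{a+1})=1$, and these three equations determine the scalars up to a common sign. The sum $\sum_a s_a$ pairs to zero with each $s_a$, so it vanishes.
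\end{proof}

For $\psi\in\bV$, the equations $D''\psi=D'\psi=0$ imply that
$$\psi_\zeta=\zeta^{-1/2}\psi'+\zeta^{1/2}\psi''$$
is $\nabla_\zeta$-closed. So $\omega(s,\psi_\zeta)$ is a closed $1$-form for every flat section $s$.

\begin{definition}
For $\zeta\in W_\vt$ the \emph{period} of $\psi$ at $p$ is
$$Y_p^\vt(\zeta)\psi=\sum_{a}\int_{r_a}\omega(s_a^\vt,\psi_\zeta),$$
where $a$ runs over the three prongs at $p$. We write $Y^\vt(\zeta)$ for the matrix with entries $Y_p^\vt(\zeta)e_{p'}$. The left rays define $Y^{\vt+}$ in the same way.
\end{definition}

Fix $t$, and let $|\zeta|$ stay in a compact subset of $(0,\infty)$. Then parallel transport across a disc is bounded. So $s_a$ decays exponentially along the whole of $r_a$, uniformly in $\vt$. Hence the periods converge, are holomorphic in $\zeta$, and are bounded uniformly in $\vt$ for such $\zeta$. They can equally be computed along the bent rays.

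\section{The jumps of the periods}\label{jumps}

Let $\alpha$ be a critical direction and $\zeta\in W_\alpha$. For a saddle connection $a$ of direction $\alpha$ put
\begin{equation}\label{xdef}
x_a(\zeta)=\omega(s_a^\alpha,s_{\bar a}^\alpha),\qquad e^{i\theta_a}=\omega(v_a,v_{\bar a}),
\end{equation}
where the sections are continued along $a$. Thus $x_{\bar a}=-x_a$. Evaluating \eqref{est} at the point where $a$ enters its final disc gives
\begin{equation}\label{xest}
x_a(\zeta)=\exp\big(i\theta_a-t\ell_a(e^{i\alpha}/\zeta+\zeta e^{-i\alpha})+O(\eta\kappa\ell_a)\big).
\end{equation}
As $\cos(\pi/4)>2/3$, it follows that $|x_a|\le e^{-2\kappa\ell_a/3}$ on $W_\alpha$.

For any prong $a$ of direction $\alpha$, let $a_0=a,a_1,a_2,\dots$ be the finite or infinite sequence of prongs along the left ray $r^+_a$. So $a_{k+1}=\bar a_k-1$ as long as $a_k$ is a saddle connection. Let $p_{a,k}$ be the origin of $a_k$, and put
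$$P_{a,k}=x_{a_0}x_{a_1}\cdots x_{a_{k-1}},\qquad G_a=\sum_{k\ge1}P_{a,k}^2,\qquad F_a=1+G_{a-1}+G_{a-1}G_{a-2}.$$
In particular $G_a=0$ if $a$ is not a saddle connection. With $a$ running over the three prongs at $p$, we define
\begin{equation}\label{jumpdef}
(S_\alpha)_{pp'}=\Big(\prod_aF_a\Big)^{-1/2}\bigg(\Big(1-\prod_aG_a\Big)\delta_{pp'}+\sum_aF_a\sum_{k\ge1,\ p_{a,k}=p'}P_{a,k}\bigg).
\end{equation}
We take the square root near $1$. For a single saddle connection between distinct zeros this is \eqref{rotation}. Let $\ell_\alpha$ be the least length of a saddle connection of direction $\alpha$. Then on $W_\alpha$
\begin{equation}\label{Sbound}
|S_\alpha-1|=O\big(e^{-2\kappa\ell_\alpha/3}\big),
\end{equation}
with a constant that depends only on $g$.

\begin{proposition}\label{onejump}
On $W_\alpha$ we have $Y^{\alpha+}=S_\alpha Y^\alpha$.
\end{proposition}

\begin{proof}
Let $b$ be a saddle connection of direction $\alpha$. The right ray $r_{\bar b}$ continues as $r_{b+1}$, so $s_{\bar b}$ is proportional to $s_{b+1}$. Pairing with $s_b$, and then exchanging $b$ and $\bar b$, we find
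$$s_{\bar b}=x_bs_{b+1},\qquad s_b=-x_bs_{\bar b+1}.$$
Fix a prong $a$ at $p$, drop it from the notation $P_{a,k}$ and $p_{a,k}$, and continue all sections along $r_a^+$. Put $\sigma=s_{a+1}$ and $u_k=P_ks_{a_k}$, where $P_0=1$. For $k\geq 1$ the prongs at $p_k$ are $a_k$, $a_k+1=\bar a_{k-1}$ and $a_k-1=\bar a_{k-1}+1$. By induction the two relations above give
\begin{equation}\label{triple}
P_k\,(s_{a_k},\,s_{a_k+1},\,s_{a_k-1})=(u_k,\,P_k^2\sigma,\,-u_{k-1}).
\end{equation}
The three sections add up to zero, so $u_k=u_{k-1}-P_k^2\sigma$. Hence the last term, or the limit, of the sequence $u_k$ is
$$u^a=s_a-G_as_{a+1}.$$
This section is small along $r_a^+$. For a finite sequence that is clear. For an infinite one,
$$u^a=P_k\Big(s_{a_k}-\sum_{j>k}(P_j/P_k)^2s_{a_k+1}\Big)$$
is $O(|P_k|)$ along $a_k$, since there are only finitely many prongs.

Write $[u_k]$ for the integral of $\omega(u_k,\psi_\zeta)$ along $r_a^+$ from $p$ to $p_k$ and then along $r_{a_k}$. Write $[s_b]$ for the integral of $\omega(s_b,\psi_\zeta)$ along $r_b$, and $[u^a]$ for that of $\omega(u^a,\psi_\zeta)$ along $r_a^+$. The sections in \eqref{triple} add up to zero, so we may move the common starting point of their three integrals from $p_k$ back to $p$. This gives
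$$P_kY^\alpha_{p_k}\psi=[u_k]+P_k^2[s_{a+1}]-[u_{k-1}].$$
In the infinite case $[u_k]\to[u^a]$. To see this, note that $\sigma=O(1/|P_j|)$ along $a_j$ and that $u_k-u^a=O(|P_k|^2)\sigma$. So the two integrals up to $p_k$ differ by $O(|P_k|)$, and both tails tend to zero. Summing over $k$ gives, in both cases,
\begin{equation}\label{telescope}
[u^a]=[s_a]-G_a[s_{a+1}]+\sum_{k\ge1}P_{a,k}Y^\alpha_{p_{a,k}}\psi .
\end{equation}

It remains to normalize the $u^a$. By \eqref{norm}, $\omega(u^a,u^{a+1})=1+G_{a+1}+G_aG_{a+1}=F_{a+2}$. Therefore
$$s_a^{\alpha+}=\pm\Big(\prod_bF_b\Big)^{-1/2}F_au^a .$$
To find the sign take $|\zeta|=1$. Either $G_a=0$, or $G_as_{a+1}=O(|x_a|)s_{\bar a}$. The latter is negligible compared with $s_a$ at the point where $a$ leaves its initial disc. So the sign is $+$ by \eqref{est}. Now multiply \eqref{telescope} by $F_a$, sum over $a$, and use the identity $F_a-F_{a-1}G_{a-1}=1-\prod_bG_b$.
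\end{proof}

The critical directions are dense, so we must also show that $Y^\vt$ changes only through these jumps. By a theorem of Masur \cite{Ma}, the number of saddle connections of length at most $L$ is $O(L^2)$. With \eqref{Sbound}, this makes the sum below absolutely convergent.

\begin{proposition}\label{purejump}
For $\vt<\vt'$ and $\zeta\in W_\vt\cap W_{\vt'}$ we have
$$Y^{\vt'}(\zeta)-Y^\vt(\zeta)=\sum_{\vt\le\alpha<\vt'}\big(S_\alpha(\zeta)-1\big)Y^\alpha(\zeta).$$
\end{proposition}

\begin{proof}
In this proof constants may depend on $t$, $\zeta$ and $\psi$, but not on directions or on the large number $L$. Subdivide $[\vt,\vt']$ into $O(L^2)$ intervals of length at most $1/L$. We do this so that every direction in $[\vt,\vt']$ of a saddle connection of length at most $L$ is a division point. Let $[\beta,\beta']$ be one of the intervals. We claim that for some $c'>0$
\begin{equation}\label{close}
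Y^{\beta'}-Y^{\beta+}=O(e^{-c'L}).
\end{equation}
Granting this, add \eqref{close} over all intervals, apply Proposition~\ref{onejump} at the division points, and let $L\to\infty$.

To prove the claim, consider a left ray of direction $\beta$ and the corresponding right ray of direction $\beta'$. Up to length $L$ they bound an immersed Euclidean sector with no zeros in its interior. So their points at any length $x\le L$ are joined in the sector by an arc of length at most $1$. Evaluating at $x=L$ gives $\omega(s_a^{\beta+},s_a^{\beta'})=O(e^{-c_1L})$ for some $c_1>0$.

Hence at $p$ we have $s_a^{\beta'}=n_as_a^{\beta+}+O(e^{-c_1L})$ with bounded $n_a$. By \eqref{norm}, $n_an_{a+1}=1+O(e^{-c_1L})$ for all three $a$. So $n_a=\pm1+O(e^{-c_1L})$ with a common sign. These estimates are uniform on the radial segment from $\zeta$ to the unit circle, so the sign is constant along it. On the unit circle it is $+$, by \eqref{est}.

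Now cut both rays at length $\gamma L$, for a small fixed $\gamma>0$. The tails, and the arc that joins the two cut points, contribute exponentially little to the periods. What remains is the integral of $\omega(s_a^{\beta'}-s_a^{\beta+},\psi_\zeta)$ along a path of length $\gamma L$. Flat sections grow at most exponentially, so this is $O(e^{-c_1L+c_2\gamma L})$ for some $c_2$. Taking $\gamma<c_1/c_2$ proves \eqref{close}.
\end{proof}

\section{Computation at $\zeta=0$ and $\zeta=\infty$}\label{limits}

In this section $t$ is fixed.

\begin{proposition}\label{zero}
As $\zeta\to0$ in $W_\vt$ we have $Y_p^\vt(\zeta)\psi\to\pm Q(e_p,\psi)$, with a sign independent of $\psi$.
\end{proposition}

\begin{proof}
On the disc at $p$ choose a coordinate $z$ with $t^2q=z\,dz^2$. By rescaling a cyclic vector for $\Phi$ we get a holomorphic frame $g_1,g_2$ with
$$t\Phi g_2=g_1\,dz,\qquad t\Phi g_1=zg_2\,dz,\qquad\omega(g_1,g_2)=1 .$$
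By \eqref{residue}, $Q([g_2dz],[g_2dz])=-2\pi i$. Fix $\nu$ with $\nu^2=-2\pi i$, and write $\psi'=(\psi_1g_1+\psi_2g_2)dz$. The component of $\psi$ in $\bV_p$ is $\psi_2(0)[g_2dz]$. Thus $Q(e_p,\psi)=\pm\nu\psi_2(0)$.

Substitute $z=\zeta^{2/3}\xi$ and $s=\zeta^{-1/6}y_1g_1+\zeta^{1/6}y_2g_2$. Uniformly on the disc, the equation $\nabla_\zeta s=0$ becomes
\begin{equation}\label{airy}
dy=-\begin{pmatrix}0&1\\ \xi&0\end{pmatrix}y\,d\xi+O(|\zeta|^{1/3})\,y\,|d\xi| .
\end{equation}
Label the prongs by $a\in\Z/3$ so that $|\arg\xi-2\pi a/3|<\pi/6$ on the prong $a$.

Along a prong we pass to the frame $(\xi^{-1/4},\pm\xi^{1/4})$. In the original variables this is the eigenframe $z^{-1/4}g_1\pm z^{1/4}g_2$, which does not depend on $\zeta$. In it \eqref{airy} has the form of Lemma~\ref{cone}, with
$$\re\mu\ge|\xi|^{1/2}/\sqrt2,\qquad |B|=O\big(|\xi|^{-1}+|\zeta|^{1/3}|\xi|^{1/2}\big).$$
So the lemma applies with $\ep=1/10$ for small $\zeta$, outside a fixed bounded set of $\xi$. At the boundary of the disc a small section has $s_-/s_+=O(|\zeta|)$, by Lemma~\ref{cone} and the first bound on $B$ in \eqref{Bbound}. Hence along its prong inside the disc it satisfies
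\begin{equation}\label{dominate}
|y(\xi)|\le N|y(0)|\exp(-c_3|\xi|^{3/2}),
\end{equation}
with $N,c_3>0$ independent of $\zeta$.

Take any sequence $\zeta\to0$. Along a subsequence the three small lines converge to lines of solutions of the Airy system $y_2=-y_1'$, $y_1''=\xi y_1$. By \eqref{dominate} these are the lines of decaying solutions. With $\varpi=e^{2\pi i/3}$ they are spanned by
$$y_{1}^{(a)}(\xi)=\nu\,\varpi^{-a}\Ai(\varpi^{-a}\xi).$$
Since $\Ai(0)\Ai'(0)=-1/(2\sqrt3\pi)$, we have
$$y_1^{(a)}y_2^{(a+1)}-y_2^{(a)}y_1^{(a+1)}=\frac{i\nu^2}{2\pi}=1 .$$
Thus the normalized triple $(s_a)$ converges, up to a common sign, to $(y^{(a)})$. In the new variables
$$\omega(s,\psi_\zeta)=y_1\psi_2\,d\xi+O(|\zeta|^{1/3})\,|y|\,|d\xi| .$$
The parts of the bent rays beyond the initial disc contribute $O(e^{-c_4/|\zeta|})$, by \eqref{dominate} and Lemma~\ref{cone}. As $\int_0^\infty\Ai=1/3$, dominated convergence shows that each prong contributes $\nu\psi_2(0)/3$ in the limit, up to the common sign.

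So the only limit points of $Y_p^\vt$ at $0$ are $\pm Q(e_p,\cdot)$. The sector is connected near $0$, so only one of them occurs.
\end{proof}

Next we compare different $\vt$. By \eqref{Sbound} and Masur's bound, the sum $\Sigma(\zeta)$ of $|S_\alpha(\zeta)-1|$ over all $\alpha$ with $\zeta\in W_\alpha$ is at most $1/2$. It tends to zero as $\zeta\to0$ or $\infty$. For fixed $\zeta$ the supremum of $|Y^\vt(\zeta)|$ over $\vt$ is finite. So Proposition~\ref{purejump} gives
\begin{equation}\label{compare}
|Y^{\vt'}(\zeta)-Y^\vt(\zeta)|\le2\,\Sigma(\zeta)\,|Y^\vt(\zeta)|,\qquad\zeta\in W_\vt\cap W_{\vt'} .
\end{equation}
The sign in Proposition~\ref{zero} is therefore independent of $\vt$. \emph{We fix the sign of $e_p$ so that it is $+$.} Then $Y^\vt(0)=1$.

Replace $(\vt,\zeta)$ by $(\vt+2\pi,e^{2\pi i}\zeta)$. The rays and the connection stay the same, while $\psi_\zeta$ changes sign. As the limit at $0$ is still $1$, every triple $(s_a)$ changes sign too. Hence $Y$, the $x_a$ and $S$ are unchanged. This is what we mean by \emph{$2\pi$-periodic}.

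\begin{proposition}\label{infinity}
There are signs $\epsilon_p$, independent of $\vt$, such that $Y^\vt(\zeta)_{pp'}\to\epsilon_pH_{pp'}$ as $\zeta\to\infty$ in $W_\vt$. Put $\zeta^*=e^{i\pi}/\bar\zeta$. If $a$ is a saddle connection of direction $\alpha$ from $p$ to $p'$, then its functions for the directions $\alpha+\pi$ and $\alpha$ are related by
$$x_a(\zeta^*)=\epsilon_p\epsilon_{p'}\overline{x_a(\zeta)} .$$
\end{proposition}

\begin{proof}
The map $\zeta\mapsto\zeta^*$ sends $W_\vt$ onto $W_{\vt+\pi}$, and $J\nabla_\zeta J^{-1}=\nabla_{\zeta^*}$. The directions $\vt$ and $\vt+\pi$ have the same right rays. By the uniqueness in Proposition~\ref{wkb}, $s_a^{\vt+\pi}(\zeta^*)=-\epsilon_pJs_a^\vt(\zeta)$ for a sign $\epsilon_p$. This gives the formula for $x_a$.

From $(\zeta^*)^{1/2}=i\bar\zeta^{-1/2}$ we get $(\tau\psi)_{\zeta^*}=-J\psi_\zeta$. Hence
$$Y_p^{\vt+\pi}(\zeta^*)\,\tau\psi=\epsilon_p\,\overline{Y_p^\vt(\zeta)\psi}.$$
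Take $\psi=\tau e_{p'}$ and let $\zeta\to0$. By \eqref{real} the right side tends to $\epsilon_p\overline{\langle e_p,e_{p'}\rangle}=\epsilon_pH_{pp'}$. By \eqref{compare} the limit is independent of $\vt$, and so is $\epsilon_p$, because $H_{pp}>0$.
\end{proof}

Each $Y^\vt$ is therefore bounded on $W_\vt$. The bound is uniform in $\vt$, by periodicity and by \eqref{compare} applied to the directions in $\frac\pi4\Z$.

\section{The integral equation}\label{equation}

We first explain the integrals in \eqref{inteq}. Let $f$ be holomorphic on $W_\alpha$ with $|f|\le Ne^{-2\kappa\ell_\alpha/3}$. Put
$$I_\alpha f(\zeta)=\frac1{2\pi i}\int_{e^{i\alpha}\R_+}f(\zeta')\,\frac\zeta{\zeta'-\zeta}\,\frac{d\zeta'}{\zeta'},\qquad\alpha<\arg\zeta<\alpha+2\pi .$$
By rotating the ray inside $W_\alpha$, this function extends holomorphically to $\alpha-\pi/4<\arg\zeta<\alpha+9\pi/4$. That region contains $W_\vt$ whenever $\vt-2\pi\le\alpha<\vt$.

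For any $\zeta$ in the region, one of the rays with argument $\alpha$ or $\alpha\pm\pi/8$ makes an angle of at least $\pi/16$ with $\zeta$. The value $I_\alpha f(\zeta)$ is the integral along that ray, plus possibly a residue, which is $\pm$ a value of $f$. Since $\kappa\ge2t$ and
\begin{equation}\label{K0}
\int_0^\infty e^{-x(r+1/r)}\,\frac{dr}r=2K_0(2x),
\end{equation}
we get $|I_\alpha f|=O(Ne^{-4t\ell_\alpha/3})$. Moreover $I_\alpha f$ tends to $-\frac1{2\pi i}\int f\,d\zeta'/\zeta'$ as $\zeta\to\infty$.

Let $\mathcal B$ be the Banach space of uniformly bounded, $2\pi$-periodic families $X=(X^\vt)$ of holomorphic matrix functions on the sectors $W_\vt$. Define
$$(TX)^\vt=\sum_{\vt-2\pi\le\alpha<\vt}I_\alpha\big((S_\alpha-1)X^\alpha\big).$$
By \eqref{Sbound} and Masur's bound, $T$ is an operator on $\mathcal B$ with
\begin{equation}\label{Tnorm}
\|T\|=O(e^{-4t\ell/3}).
\end{equation}
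Equation \eqref{inteq} is $Y=1+TY$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
For large $t$ the equation has the unique solution $\sum_{n\ge0}T^n1$ in $\mathcal B$, by \eqref{Tnorm}. The periods $Y$ lie in $\mathcal B$ by Section~\ref{limits}. We show that they solve the equation.

Choose $\vt-2\pi=\vt_0<\vt_1<\dots<\vt_n=\vt$ with gaps at most $\pi/8$, and choose $\beta_j\in(\vt_{j-1},\vt_j)$. Put $\beta_{n+1}=\beta_1+2\pi$. Consider the function on $\C^\times$ which equals $Y^{\vt_j}$ for $\beta_j<\arg\zeta<\beta_{j+1}$. It is bounded and piecewise holomorphic, and it tends to $1$ at $0$. For $\beta_n<\arg\zeta<\beta_{n+1}$, Cauchy's formula gives
$$Y^\vt(\zeta)=1+\sum_{j=1}^n\frac1{2\pi i}\int_{e^{i\beta_j}\R_+}\big(Y^{\vt_j}-Y^{\vt_{j-1}}\big)(\zeta')\,\frac\zeta{\zeta'-\zeta}\,\frac{d\zeta'}{\zeta'} .$$
Insert Proposition~\ref{purejump} and integrate term by term, which is allowed by \eqref{Sbound}. The term of $\alpha\in[\vt_{j-1},\vt_j)$ is $I_\alpha((S_\alpha-1)Y^\alpha)$. So $Y^\vt=1+(TY)^\vt$ on this subsector, and hence on $W_\vt$.

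It follows that $Y=1+O(e^{-4t\ell/3})$. As $H_{pp}>0$, all the signs in Proposition~\ref{infinity} are $+$. Thus $H=Y^\vt(\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bessel}]
By Theorem~\ref{th:main} and \eqref{Tnorm},
$$H=1-\frac1{2\pi i}\sum_{0\le\alpha<2\pi}\int_{e^{i\alpha}\R_+}(S_\alpha-1)\frac{d\zeta}\zeta+O(e^{-8t\ell/3}).$$
By \eqref{jumpdef}, $(S_\alpha-1)_{pp'}$ is the sum of the $x_a$ over the saddle connections of direction $\alpha$ from $p$ to $p'$, up to an error $O(e^{-4\kappa\ell_\alpha/3})$. These errors contribute $O(e^{-8t\ell/3})$ in total.

Each saddle connection occurs for one $\alpha\in[0,\pi)$, which we use to define $\theta_a$, and again for $\alpha+\pi$. By Proposition~\ref{infinity} the two integrals are complex conjugate. So
$$H_{pp'}=\delta_{pp'}+\frac i\pi\sum_{a:\,p\to p'}\re\int_0^\infty x_a(re^{i\alpha})\frac{dr}r+O(e^{-8t\ell/3}).$$
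By \eqref{xest}, $x_a(re^{i\alpha})=e^{i\theta_a}\exp\big(-t\ell_a(r+1/r)(1+O(\eta))\big)$. The saddle connections with $\ell_a>\ell$ therefore contribute $O(e^{-(2\ell+\ep)t})$ in total. For $\ell_a=\ell$ the integral is $2e^{i\theta_a}K_0(2t\ell)+O(t\eta e^{-2t\ell})$, by \eqref{K0}. As $\eta=e^{-ct}$, the corollary follows.
\end{proof}

\begin{example}\label{sharp}
Suppose that the shortest saddle connection $a$ is unique and joins distinct zeros $p,p'$, so that $d(p,p')=\ell$. The normalization of the $v_b$ implies that one counterclockwise turn around a zero carries $v_b$ to $v_{b+1}$. Also $v_{\bar a}=e^{i\theta_a}v_{a+1}$ and $v_a=-e^{i\theta_a}v_{\bar a+1}$. So the holonomy $M$ of $D_\infty$ around a loop enclosing $a$ has eigenvalues $-e^{\pm2i\theta_a}$, and
$$|H_{pp'}|=\frac1\pi\sqrt{2-\Tr M}\;K_0(2t\ell)+O\big(e^{-(2\ell+\ep)t}\big).$$
On the Hitchin section $E=K_C^{1/2}\oplus K_C^{-1/2}$, the sections $q^{\pm1/4}$ are $D_\infty$-parallel, and so $M=-1$. There $|H_{pp'}|\sim(\pi t\ell)^{-1/2}e^{-2t\ell}$. The exponent for $H_{pp'}$ in Theorem~\ref{th:limit} is thus optimal for $m=1$.
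\end{example}

\section{Interpretation by mirror symmetry}\label{mirror}

We recall the fibrewise duality from \cite[\S 7]{Hi3}. Let $\Sigma$ be a smooth $\Sp_{2m}$ spectral curve. The involution $\lambda\mapsto-\lambda$ of $\Sigma$ has one fixed point over each $p\in Z$. A $\U(m,m)$ Higgs bundle with this spectral curve is a line bundle on $\Sigma$ with a lift of the involution. Such bundles fall into components $L_I$. These are labelled by the even subsets $I\subset Z$ that record the action of the lift at the fixed points, and $|I|$ determines the Toledo invariant. For $m=1$ the components with $|I|=2i$ belong to the Lagrangian $L_i$ of \cite{HMP}.

The Fourier--Mukai transform of $L_I$ is the line bundle $\bigotimes_{p\in I}\bV_p$ on the Prym variety. It is spanned locally by $e_I=\bigwedge_{p\in I}e_p$, and $Q$ trivializes its square. The transform also provides a unitary connection (cf.\ \cite{LYZ} and \cite[\S 5.4]{GMN2}). Points of order two are constant in the angle coordinates of a torus fibration, so this connection is flat. Thus the \emph{semi-flat} structure on $\Lambda^k\bV$ is the one in which the $e_I$ are orthonormal and parallel.

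For the hyperholomorphic structure, $\langle e_{I'},e_I\rangle$ is the $(I,I')$ minor of $H$, and the connection matrix is the derivation induced by $A$. Our results, together with \eqref{orth}, therefore give the following.

\begin{corollary}
Let $k$ be even, and let $(E,\Phi)$ have a smooth spectral curve.
\begin{enumerate}
\item For every $m$ and every $\ep>0$, the metric and connection of the BBB brane $\Lambda^k\bV$ at $(E,t\Phi)$ differ from the semi-flat ones by $O(e^{-(2d_0-\ep)t})$.
\item For $m=1$ and large $t$, the metric is exactly $\Lambda^k\big(\sum_{n\ge0}(T^n1)(\infty)\big)$. If $I'\neq I$ is obtained from $I$ by replacing $p$ with $p'$, then $\langle e_{I'},e_I\rangle=\pm H_{pp'}+O(e^{-4t\ell})$. For all other pairs $\langle e_{I'},e_I\rangle=\delta_{II'}+O(e^{-4t\ell})$.
\end{enumerate}
\end{corollary}

In other words, the first correction to the semi-classical mirror couples two components of the Lagrangian when one is obtained from the other by moving a point of $I$ along a shortest saddle connection.

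\begin{remark}
The functions $x_a(\zeta)$ are determined, up to the signs of the triples, by the flat surface and the monodromy of $\nabla_\zeta$. Theorem~\ref{th:main} thus takes the twistor lines of $\M(\SL_2)$ as given and computes the brane from them. It does not address the nonlinear equation conjectured in \cite{GMN1} for the twistor lines themselves. For $m>1$ we have proved only the limit and an upper bound for the corrections. We expect that the exact answer there involves spectral networks in place of saddle connections.
\end{remark}

\end{document}
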